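\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\title{Deleting a Degree from a Free Complex\\ and the Boij--S\"oderberg Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eisenbud and Schreyer proved the conjectures of Boij and S\"oderberg: pure resolutions exist for all degree sequences, and every Betti table of a Cohen--Macaulay module is a positive combination of pure tables along a unique chain. We derive both statements, over any field, from one explicit mapping cone, which deletes a degree from a free complex at the cost of one variable. The proof uses no sheaves, spectral sequences or polyhedral geometry, and it covers modules that are not Cohen--Macaulay.

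The companion theorem on cohomology tables of vector bundles is then deduced from the theorem on Betti tables.
\end{abstract}

\section*{Introduction}

The \emph{Betti table} $\beta(M)$ of a graded module $M$ records the number $\beta_{i,j}$ of generators of degree $j$ in the $i$-th term of its minimal free resolution. The \emph{cohomology table} $\gamma(\cE)$ of a vector bundle $\cE$ on projective space records the dimensions $\gamma_{q,k}=h^q(\cE(k))$. Eisenbud and Schreyer \cite{ES} determined, up to rational multiples, the Betti tables of Cohen--Macaulay modules and the cohomology tables of vector bundles. This paper gives a short and elementary proof of their theorems.

We fix an arbitrary field $K$ and the standard graded ring $S=K[x_1,\dots,x_n]$. The letter $M$ always denotes a finitely generated graded $S$-module.

\subsection*{Betti Tables}

By a \emph{table} we mean a family $(\beta_{i,j})_{i,j\in\ZZ}$ of rational numbers, almost all zero. A \emph{degree sequence of length $s$} is a sequence of integers $d=(d_0<\cdots<d_s)$. We put $d_i=\infty$ for $i>s$, and write $e\le d$ if $e_i\le d_i$ for all $i\ge0$. A \emph{chain} is a finite totally ordered set. The \emph{pure table} $\pi(d)$ has the entries
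$$
\pi(d)_{i,d_i}=\prod_{0\le l\le s,\ l\ne i}\frac1{|d_l-d_i|}\qquad(0\le i\le s)
$$
and is zero elsewhere.

\begin{theorem}\label{existence}
If $d$ is a degree sequence of length $c\le n$, then $(d_c-d_0)!\,\pi(d)$ is the Betti table of a Cohen--Macaulay $S$-module of codimension $c$.
\end{theorem}

\begin{theorem}\label{main}
For every $M$ there is a unique expression
$$
\beta(M)=\sum_d r_d\,\pi(d)
$$
in which $d$ runs over a chain of degree sequences of length at most $n$ and the $r_d$ are positive rational numbers. If $M$ is Cohen--Macaulay of codimension $c$, then every $d$ in the chain has length $c$.
\end{theorem}

The existence of pure resolutions and the Cohen--Macaulay case of Theorem \ref{main} are the conjectures of Boij and S\"oderberg \cite{BS}, proved as Theorems 0.1 and 0.2 in Eisenbud--Schreyer \cite{ES}. Existence in characteristic zero is due to Eisenbud, Fl\o ystad and Weyman \cite{EFW}, and the extension to all modules to Boij and S\"oderberg \cite{BS2}.

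\subsection*{Cohomology Tables}

Let $m\ge1$. A \emph{root sequence} is a sequence of integers $z=(z_1>\cdots>z_m)$; these too are ordered termwise. With $z_0=\infty$ and $z_{m+1}=-\infty$, the \emph{supernatural table} $\gamma^z$ is given by
$$
\gamma^z_{q,k}=\begin{cases}\prod_{l=1}^m|k-z_l|&\text{if } z_q>k>z_{q+1},\\ 0&\text{otherwise.}\end{cases}
$$
The next statement combines Theorems 0.4 and 0.5 of Eisenbud--Schreyer \cite{ES}.

\begin{theorem}\label{bundles}
Each $\gamma^z$ is the cohomology table of a vector bundle on $\PP^m_K$. For every vector bundle $\cE$ on $\PP^m_K$ there is a unique expression $\gamma(\cE)=\sum_z r_z\gamma^z$ in which $z$ runs over a chain of root sequences and the $r_z$ are positive rational numbers.
\end{theorem}

\subsection*{An Operation on Tables and Complexes}

For an integer $b$, define a linear operator $T_b$ on tables by
$$
(T_b\beta)_{i,j}=\begin{cases}(b-j)\,\beta_{i,j}&\text{if } j\le b,\\ (j-b)\,\beta_{i+1,j}&\text{if } j\ge b.\end{cases}
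$$
If $b$ is a term of a degree sequence $d$ of positive length, the definitions give
\begin{equation}\label{delete}
T_b\,\pi(d)=\pi(d\setminus b).
\end{equation}
Everything rests on the fact that $T_b$ can be carried out on complexes: if $\beta$ is the table of a minimal free complex with finite length homology in $n\ge2$ variables, then $T_b\beta$ is the table of such a complex in $n-1$ variables. Applied repeatedly to a Koszul complex, this produces the pure resolutions. Applied repeatedly to an arbitrary resolution of a module of finite length, it produces a complex in one variable. A count of ranks there yields the one inequality that is needed for Theorem \ref{main}.

\subsection*{Earlier Proofs}

The simplest earlier proofs known to us are those of Eisenbud--Schreyer \cite{ICM} and Eisenbud--Erman \cite{EE}. Like the original proof, they need four things: a description of the exterior facets of the fan of pure tables; supernatural bundles; a positivity theorem for a pairing of complexes with sheaves, proved by a spectral sequence or a derived direct image; and a separate construction of pure resolutions. Here one mapping cone and an induction do the work of the last three, and the first is not needed. The theorem on vector bundles, which had its own fan and its own facets, becomes a corollary.

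Several ideas are taken from this earlier work. In geometric language, our mapping cone pulls a complex back along the multiplication of polynomials and pushes it forward along $\PP^1$. This is the device with which Eisenbud and Schreyer \cite[Propositions 5.2 and 5.3]{ES} collapse terms of a Koszul complex; see also Berkesch--Erman--Kummini \cite{BEK}. Our inequalities are their facet inequalities, extended to shorter sequences by a limit as in Boij--S\"oderberg \cite{BS2}. The reduction of positivity to complexes in one variable is the idea of Eisenbud and Erman \cite{EE}, and the closing rank count appears in Eisenbud--Schreyer \cite{ICM}. The greedy algorithm is due to Boij and S\"oderberg \cite{BS}, and Eisenbud and Schreyer \cite{ES2} justify a greedy algorithm for sheaves directly from inequalities. Finally, the passage from a bundle to a free complex in \S\ref{sec:bundles} is a specialization of a construction of Cox--Materov \cite{CM} and Fl\o ystad \cite{Fl}, which Fl\o ystad uses to compare cones of tables of the two kinds.

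Our contribution is to perform the collapse on an arbitrary complex, one variable at a time and by an explicit formula, and to observe that the same step then proves the inequalities. To this we add the short deductions of the two decomposition theorems. We make no attempt to realize the tables with small multiples; those of Eisenbud--Schreyer \cite[Theorems 5.1 and 6.1]{ES} are often smaller than ours.

\subsection*{The Structure of This Paper}

The mapping cone is built in \S\ref{sec:delete}. It gives Theorem \ref{existence} in \S\ref{sec:pure} and the inequalities in \S\ref{sec:ineq}. Theorem \ref{main} is proved in \S\ref{sec:proof}. Beyond basic homological algebra, these four sections use only Hilbert series, Hilbert's syzygy theorem and the Auslander--Buchsbaum formula. Sheaves first appear in \S\ref{sec:bundles}, where we prove Theorem \ref{bundles}.

\section{Deleting a Degree}\label{sec:delete}

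Let $F$ be a bounded complex of finitely generated graded free $S$-modules $F_i=\bigoplus_jS(-j)^{\beta_{i,j}}$, with differential $\partial$ of internal degree zero, and write $\beta(F)=(\beta_{i,j})$. Negative homological degrees are allowed. We call $F$ \emph{punctual} if it is minimal (the entries of $\partial$ lie in $(x_1,\dots,x_n)$) and its homology has finite length. The second condition says that $F[1/x_l]$ is exact for each $l$.

\begin{theorem}\label{deletion}
Let $n\ge2$ and $b\in\ZZ$. For every punctual complex $F$ over $S$ there is a punctual complex $F'$ over $R=K[y_1,\dots,y_{n-1}]$ with $\beta(F')=T_b\,\beta(F)$.
\end{theorem}

\begin{proof}
Let $t$ be a variable of degree $0$, put $y_0=y_n=0$, and define $K$-algebra maps $\varphi:S\to R[t]$ and $\psi:S\to R[t^{-1}]$ by
$$
\varphi(x_l)=y_l+t\,y_{l-1},\qquad \psi(x_l)=t^{-1}y_l+y_{l-1}=t^{-1}\varphi(x_l).
$$
Let $e$ run over a homogeneous basis of $F$, and write $|e|$ for its internal degree. The complex $G=F\otimes_\varphi R[t,t^{-1}]$ has the $R$-basis $\{t^ae\}$, $a\in\ZZ$. Consider the $R$-submodules
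$$
P=\langle\, t^ae\mid a\ge0\,\rangle,\qquad Q=\langle\, t^ae\mid a<b-|e|\,\rangle .
$$
The first is the subcomplex $F\otimes_\varphi R[t]$. The second is free over $R[t^{-1}]$ on the elements $\tilde e=t^{b-1-|e|}e$. If $\partial e=\sum_f g_f f$ in $F$, then $g_f$ has degree $|e|-|f|$, so
$$
\partial\tilde e=\sum_f t^{|f|-|e|}\varphi(g_f)\tilde f=\sum_f\psi(g_f)\tilde f .
$$
Thus $Q$ is also a subcomplex, isomorphic to $F\otimes_\psi R[t^{-1}]$.

We claim that $G$, $P$ and $Q$ become exact when any one of $y_1,\dots,y_{n-1}$ is inverted. Solving for $y_1,y_2,\dots$ in turn shows that the $\varphi(x_l)$ generate the ideal $(y_1,\dots,y_{n-1})$ of $R[t]$. Solving in the opposite order shows the same for the $\psi(x_l)$ in $R[t^{-1}]$. So each localized complex has the form $F\otimes_S\Lambda$, where $x_1,\dots,x_n$ generate the unit ideal of the $S$-algebra $\Lambda$. Each $F[1/x_l]$ is a bounded exact complex of free modules, hence split exact. Therefore each $(F\otimes_S\Lambda)[1/x_l]$ is exact, and the claim follows.

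Now put $A=P\cap Q$, $B=P/A=(P+Q)/Q$ and $C=G/(P+Q)$. The exact sequences of complexes
$$
0\to A\to P\to B\to0,\qquad 0\to B\to G/Q\to C\to0
$$
are split as sequences of $R$-modules by the basis $\{t^ae\}$. The differentials of $P=A\oplus B$ and $G/Q=B\oplus C$ thus have the form
$$
\begin{pmatrix}\partial_A&u\\0&\partial_B\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\partial_B&v\\0&\partial_C\end{pmatrix}.
$$
The maps $u$ and $v$ anticommute with the differentials and induce the connecting homomorphisms. After a variable of $R$ is inverted, $P$ and $G/Q$ are exact, so these homomorphisms are isomorphisms. Hence $uv:C_{i+2}\to A_i$ is a chain map whose mapping cone
$$
F'_i=A_i\oplus C_{i+1},\qquad \partial'=\begin{pmatrix}\partial_A&uv\\0&-\partial_C\end{pmatrix}
$$
becomes exact when any variable of $R$ is inverted. All entries of $\partial'$ lie in $(y_1,\dots,y_{n-1})$, because this is true of the differential of $G$.

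It remains to count generators. The basis of $A$ consists of the $t^ae$ with $0\le a<b-|e|$, and that of $C$ consists of those with $b-|e|\le a<0$. So a generator of $F_i$ of degree $j$ gives $b-j$ generators of $F'_i$ if $j\le b$, and $j-b$ generators of $F'_{i-1}$ if $j\ge b$, all of degree $j$. Thus $F'$ is punctual, with table $T_b\,\beta(F)$.
\end{proof}

\begin{example}
Let $F$ be the Koszul complex on $x_1,x_2,x_3$, with basis $1,e_k,e_{kl},e_{123}$, and let $b=1$. The variables map to $y_1$, $y_2+ty_1$ and $ty_2$. Then $A=R\cdot1$, while $C$ is spanned by the three elements $t^{-1}e_{kl}$ together with $t^{-1}e_{123}$ and $t^{-2}e_{123}$. The map $uv$ sends $t^{-1}e_{12},\ t^{-1}e_{13},\ t^{-1}e_{23}$ to $-y_1^2,\ -y_1y_2,\ -y_2^2$. The result is the resolution
$$
R\leftarrow R(-2)^3\leftarrow R(-3)^2\leftarrow0
$$
of $R/(y_1,y_2)^2$. The degree $1$ has been deleted from $(0,1,2,3)$.
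\end{example}

\section{The Existence of Pure Resolutions}\label{sec:pure}

We need an easy case of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

\begin{lemma}\label{acyclic}
A punctual complex $F$ over $S$ with $F_i=0$ for $i<0$ and for $i>n$ is the minimal free resolution of a module of finite length.
\end{lemma}

\begin{proof}
Suppose that the largest $i$ with $H_i(F)\ne0$ is positive. Then $\coker(F_{i+1}\to F_i)$ has projective dimension at most $n-i$, so it has positive depth by the Auslander--Buchsbaum formula. But it contains $H_i(F)$, a nonzero module of finite length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
If $c=0$, take $S(-d_0)$. Otherwise put $N=d_c-d_0$. The Koszul complex on $N$ variables, twisted to begin in degree $d_0$, is punctual with table $N!\,\pi(d_0,d_0+1,\dots,d_c)$. Apply Theorem \ref{deletion} once for each of the $N-c$ integers between $d_0$ and $d_c$ that do not occur in $d$. By \eqref{delete} we obtain a punctual complex over $K[x_1,\dots,x_c]$ with table $N!\,\pi(d)$. By Lemma \ref{acyclic} it resolves a module of finite length. Extending scalars to $S$ gives a Cohen--Macaulay module of codimension $c$ with the same table.
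\end{proof}

\section{Linear Inequalities on Betti Tables}\label{sec:ineq}

For a table $\beta$ and a polynomial $p$ in one variable, set
$$
[\beta,p]=\sum_{i,j}(-1)^ip(j)\beta_{i,j}.
$$
If $M$ has codimension $c$, then the numerator $\sum(-1)^i\beta_{i,j}(M)t^j$ of its Hilbert series is divisible by $(1-t)^c$. This gives the equations of Herzog and K\"uhl \cite{HK}:
\begin{equation}\label{hk}
[\beta(M),p]=0\qquad\text{if }\deg p<c.
\end{equation}
If $d$ has length $s$ and $\deg p\le s$, Lagrange interpolation gives
\begin{equation}\label{lagrange}
[\pi(d),p]=\sum_{i=0}^s\frac{p(d_i)}{\prod_{l\ne i}(d_l-d_i)}=(-1)^s\cdot\bigl(\text{coefficient of $j^s$ in }p(j)\bigr).
\end{equation}

The inequalities come from truncating the sum $[\beta,p]$. Let $d$ be a degree sequence of length $s\le n$, and suppose that $d_{\tau+1}=d_\tau+1$ for some $\tau$ with $0\le\tau<s$. Define
$$
L_{d,\tau}(\beta)=\sum_{i\ge0}\ \sum_{j\le d_i}(-1)^ip(j)\beta_{i,j},
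\qquad\text{where}\quad
p(j)=\prod_{\substack{0\le l\le s\\ l\ne\tau,\,\tau+1}}(d_l-j).
$$
Recall that $d_i=\infty$ for $i>s$.

\begin{theorem}\label{positivity}
$L_{d,\tau}(\beta(M))\ge0$ for every $M$.
\end{theorem}

\begin{proof}
First let $s=n$. We show by induction on $n$ that $L_{d,\tau}(\beta(F))\ge0$ for every punctual complex $F$.

If $n=1$, then $d=(d_0,d_0+1)$ and $p=1$. For $i=0,1$ let $U_i\subseteq F_i$ be spanned by the generators of degree at most $d_i$. Then
$$
L_{d,\tau}(\beta(F))=\rank U_0-\rank U_1+\sum_{i\ge2}(-1)^i\rank F_i .
$$
Since $F$ is exact over the field $K(x_1)$, the last sum is the rank of $\ker(F_1\to F_0)$. Since $F$ is minimal, $\partial U_1\subseteq U_0$. Thus $\rank U_1\le\rank U_0+\rank\ker(F_1\to F_0)$, which is the required inequality.

If $n\ge2$, choose a term $b$ of $d$ other than $d_\tau$ and $d_{\tau+1}$. Let $d'=d\setminus b$, and let $\tau'$ be the position of $d_\tau$ in $d'$. By Theorem \ref{deletion} it suffices to check that
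$$
L_{d,\tau}(\beta)=L_{d',\tau'}(T_b\beta).
$$
The pair $(i,j)$ lies in the range of summation for $d$ exactly when at most $i$ terms of $d$ are less than $j$. If $j<b$, then passing to $d'$ and $T_b\beta$ changes neither this number of terms nor the index $i$ of the entry. If $j>b$, it lowers both by one. So the two ranges correspond. In both cases $T_b$ multiplies the signed entry $(-1)^i\beta_{i,j}$ by $b-j$, which is the factor removed from $p(j)$. Entries with $j=b$ contribute to neither side. This completes the induction, and proves the theorem when $s=n$ and $M$ has finite length.

For general $M$, still with $s=n$, pass to the finite length module $M/M_{>d_n}$. This does not change $\beta_{i,j}=\dim\Tor_i(M,K)_j$ for $j\le d_n$, as one sees by computing $\Tor$ with the Koszul complex. Both tables vanish for $i>n$, so $L_{d,\tau}$ takes the same value on them.

Finally, if $s<n$, put $d^r=(d_0,\dots,d_s,r+1,\dots,r+n-s)$ for large $r$. On the support of $\beta(M)$ the ranges of summation for $d^r$ and $d$ agree, so
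\[
L_{d,\tau}(\beta(M))=\lim_{r\to\infty}r^{s-n}L_{d^r,\tau}(\beta(M))\ge0.\qedhere
\]
\end{proof}

On tables that lie to one side of $d$ the functional is easy to evaluate.

\begin{lemma}\label{values}
\begin{enumerate}
\item If $e\le d$, then $L_{d,\tau}(\pi(e))=0$.
\item If $\rho$ is a table with $\rho_{i,j}=0$ whenever $i\ge0$ and $j<d_i$, then
$$
L_{d,\tau}(\rho)=|p(d_\tau)|\,\rho_{\tau,d_\tau}-|p(d_{\tau+1})|\,\rho_{\tau+1,d_{\tau+1}}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
In part 1, every nonzero entry of $\pi(e)$ lies in the range of summation, so the value is $[\pi(e),p]$. This vanishes by \eqref{lagrange}, since $e$ has length at least $s$ and $\deg p=s-1$. In part 2 only the positions $(i,d_i)$ with $i\le s$ can contribute. We have $p(d_i)=0$ for $i\ne\tau,\tau+1$, while $p(d_\tau)$ and $p(d_{\tau+1})$ are nonzero of sign $(-1)^\tau$.
\end{proof}

\begin{remark}
For $s=n$, Lemma \ref{values} identifies $L_{d,\tau}$, up to a positive factor, with the upper facet equation of Eisenbud--Schreyer \cite[Proposition 2.2]{ES}, with $d$ in the role of their $f^-$. Thus Theorem \ref{positivity} contains their strengthened form of the conjectures \cite[Theorem 7.1]{ES}. We do not use this identification.
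\end{remark}

\section{Proof of the Decomposition Theorem}\label{sec:proof}

We run the greedy algorithm, changing one term of the degree sequence at a time. The only possible obstruction is a collision of two neighboring terms, and Theorem \ref{positivity} rules it out.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} We maintain a degree sequence $d$, of some length $s\le n$, and an expression $\beta(M)=\sigma+\rho$ such that
\begin{enumerate}
\item[(a)] $\sigma$ is a non-negative rational combination of tables $\pi(e)$, where the $e$ form a chain and satisfy $e\le d$;
\item[(b)] $\rho$ has non-negative entries, and $\rho_{i,j}=0$ unless $0\le i\le s$ and $j\ge d_i$.
\end{enumerate}
By the syzygy theorem we may begin with $\sigma=0$ and any $d$ of length $n$ whose terms are sufficiently negative.

At each step, transfer from $\rho$ to $\sigma$ the largest multiple of $\pi(d)$, possibly zero, that leaves $\rho$ non-negative. If now $\rho=0$, stop. Otherwise let $\tau\le s$ be the \emph{largest} index with $\rho_{\tau,d_\tau}=0$. Then $d_\tau+1<d_{\tau+1}$. For if $d_{\tau+1}=d_\tau+1$, then $\tau<s$, and Lemma \ref{values} gives
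$$
L_{d,\tau}(\beta(M))=L_{d,\tau}(\rho)=-|p(d_{\tau+1})|\,\rho_{\tau+1,d_{\tau+1}}<0,
$$
contrary to Theorem \ref{positivity}. If $\rho_{s,j}=0$ for all $j$, remove the last term from $d$ (here $s>0$, as $\rho\ne0$). Otherwise increase $d_\tau$ by one. Either way we obtain a larger degree sequence for which (a) and (b) hold, and we repeat.

The length of $d$ drops at most $n$ times. While the length is $s$, the term $d_s$ is increased only if $\beta_{s,j}(M)\ge\rho_{s,j}>0$ for some $j>d_s$, and the other terms stay below $d_s$. So the process stops, with $\beta(M)=\sigma$. We discard the terms with coefficient zero.

\emph{Uniqueness.} Suppose that a nonzero table $\beta$ equals $\sum r_e\pi(e)$, with positive coefficients, over a chain with least element $d$. Then $d_i=\inf\{j\mid\beta_{i,j}\ne0\}$ for all $i\ge0$. The next element of the chain, if there is one, exceeds $d$ at some index $i$, and then $\pi(d)$ alone contributes to $\beta_{i,d_i}$. Hence $r_d$ is the least of the ratios $\beta_{i,d_i}/\pi(d)_{i,d_i}$. So $\beta$ determines $d$ and $r_d$. Subtract $r_d\pi(d)$ and use induction on the size of the chain.

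\emph{The Cohen--Macaulay case.} Here $M$ has projective dimension $c$, so every $d$ in the chain has length at most $c$. Let $s$ be the least length that occurs. By \eqref{lagrange}, $[\beta(M),(-j)^s]$ is the sum of the $r_d$ with $d$ of length $s$, so it is positive. By \eqref{hk} this forces $s\ge c$.
\end{proof}

\section{From Betti Tables to Cohomology Tables}\label{sec:bundles}

Up to binomial factors, a sufficiently wide window in the cohomology table of a vector bundle is a Betti table.

\begin{proposition}\label{window}
Let $\cE$ be a vector bundle on $\PP^m$, let $n\ge1$, and put $N=m+n$. There is a punctual complex $F$ over $S$ with
$$
\beta_{j-q,\,j}(F)=\binom Nj\,h^q(\cE(-j))\qquad(0\le j\le N,\ 0\le q\le m)
$$
and with no other nonzero Betti numbers.
\end{proposition}

\begin{proof}
Let $w_0,\dots,w_m$ be the coordinates on $\PP^m$, and consider the $N$ bilinear forms that are the coefficients of
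$$
(x_1+x_2t+\cdots+x_nt^{n-1})(w_0+w_1t+\cdots+w_mt^m).
$$
A product of nonzero polynomials over a field is nonzero, so these forms have no common zero on $\Spec S[1/x_l]\times\PP^m$. Their Koszul complex, tensored with $\cE$, is therefore exact there. Apply the \v Cech complex $\check C$ of the standard affine cover of $\PP^m$ to each of its terms, and form the total complex $G$:
$$
G_i=\bigoplus_{j-q=i}S(-j)\otimes_K\check C^q(\cE(-j))^{\binom Nj}.
$$
After $x_l$ is inverted, each of the finitely many rows with $q$ fixed is exact, so $G[1/x_l]$ is exact. In $G\otimes_SK$ only the \v Cech differential survives, so $H_{j-q}(G\otimes_S K)_j$ has dimension $\binom Njh^q(\cE(-j))$.

It remains to make $G$ minimal. Choose a complement to the cycles in $G\otimes_SK$, homogeneous for both gradings, and lift it to a homogeneous subspace $U\subseteq G$. The graded Nakayama lemma applies, since the degrees in $G$ are bounded below. It shows that a homogeneous basis of $U$, together with its image under $\partial$, is part of an $S$-basis of $G$. These elements span an exact subcomplex. The quotient $F$ is a minimal free complex with $F\otimes_SK=H(G\otimes_S K)$, and it has the same homology as $G$.
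\end{proof}

\begin{proof}[Proof of Theorem \ref{bundles}]
For the first assertion we repeat the argument of Eisenbud--Schreyer \cite[Theorem 6.1]{ES}. Multiplication of binary linear forms is a finite flat map $\mu:(\PP^1)^m\to\PP^m$ with $\mu^*\cO(1)=\cO(1,\dots,1)$. By the K\"unneth formula the bundle $\mu_*\cO(-z_1-1,\dots,-z_m-1)$ has cohomology table $\gamma^z$.

Now let $\cE$ be any vector bundle. Twisting $\cE$ only translates the root sequences, so by Serre vanishing we may assume that $H^q(\cE(k))=0$ for $q>0$ and $k\ge-m$. By Serre duality and vanishing we may then choose $n\ge1$ so that $H^q(\cE(k))=0$ for $q<m$ and $k\le-n$. These conditions place the complex $F$ of Proposition \ref{window} in homological degrees $0,\dots,n$. By Lemma \ref{acyclic} it resolves a module of finite length. So by Theorem \ref{main}, $\beta(F)$ has a unique positive decomposition along a chain, and the degree sequences in it have length $n$ and lie in $[0,N]$.

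Such degree sequences $d$ correspond bijectively to root sequences $z$ in $[-N,0]$ by the rule
$$
\{-z_1,\dots,-z_m\}=\{0,\dots,N\}\setminus\{d_0,\dots,d_n\}.
$$
This is an isomorphism of ordered sets, because $d\le d'$ means that each interval $[0,j]$ contains at least as many terms of $d$ as of $d'$. If $j=d_i$, then exactly $j-i$ of the roots exceed $-j$, and
$\prod_{l\ne i}|j-d_l|\cdot\prod_l|j+z_l|=j!\,(N-j)!$. Therefore
$$
N!\,\pi(d)_{j-q,\,j}=\binom Nj\,\gamma^z_{q,-j}\qquad\text{for all $q$ and }0\le j\le N,
$$
both sides being zero when $j$ is not a term of $d$. It follows that $\beta(F)=N!\sum r_z\pi(d)$ holds if and only if $\gamma(\cE)$ and $\sum r_z\gamma^z$ agree for $-N\le k\le0$.

Agreement in this window implies agreement everywhere. Indeed, for both tables the alternating sum over $q$ is a polynomial in $k$ of degree at most $m<N$, so the two polynomials coincide. For $k>0$ both tables are concentrated in $q=0$, and for $k<-N$ in $q=m$, so there they are determined by that polynomial.

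This gives the decomposition of $\gamma(\cE)$. Given two decompositions, we may twist further and enlarge $n$ until all their roots lie in $[-N,0]$. They then yield decompositions of $\beta(F)$, so they coincide.
\end{proof}

\end{document}
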